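# The emergent force in a bilayer superfluid Bose-Fermi mixture beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the force between two identical layers of fermions that attract each other through a three-dimensional Bose-Einstein condensate. Mean-field theory predicts an emergent force that appears with interlayer pairing and vanishes beyond a critical separation. We treat the many-body Hamiltonian of this model without a pairing ansatz and prove an inequality between its exact in-phase and out-of-phase density responses. As a consequence, the emergent force is attractive and nonzero at every separation, coupling and temperature. It has an explicit positive lower bound in the thermodynamic limit at all couplings below the collapse threshold. We also show that a gap in the out-of-phase excitations enforces a minimum force. Finally, we prove the exact weak-coupling form of the ground-state force, which is analytic in the separation and exponentially larger than the mean-field result.

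---

When the two partners of a Cooper pair occupy different layers, the condensation energy depends on the distance between the layers. Pairing can then act mechanically, as was proposed for excitonic condensates [1]. To use such a force as a probe of pairing, one must know what it would be in an exact treatment, both inside and outside the paired phase.

Atomic mixtures in mixed dimensions are a natural setting for this question. Fermions in two layers, coupled through a three-dimensional gas, favor interlayer $s$-wave pairing at small separation $D$ and intralayer $p$-wave pairing at large $D$ [2]. For a Bose-Einstein condensate (BEC) as the mediator, the gap equations were solved numerically in Ref. [3]. Günay [4] differentiated the mean-field ground-state energy with respect to $D$ and found an emergent force that switches on abruptly at a critical separation $D_c$ and is zero for $D>D_c$.

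Other approaches give partial information. The Hartree attraction of the layers was obtained in Ref. [5]. The fluctuation force between electron layers is usually computed in the random-phase approximation (RPA), which gives the Lifshitz formula [6] without controlling the error. Reflection positivity shows that the force between mirror-image bodies is attractive and nonincreasing [7,8], but the general theorem allows it to vanish. Lieb's spin-reflection positivity [9] is a related property of attractive fermions, for which Kubo and Kishi [10] proved an upper bound on the spin susceptibility.

In this paper, we obtain exact results for the model of Refs. [3,4]. We first prove the response inequality (8), which strengthens the bound of Ref. [10]. It turns the Lifshitz expression into a lower bound on the force, Eq. (9). Sum rules then make this bound explicit in the thermodynamic limit, Eq. (17), so the force cannot vanish beyond any $D_c$.

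Next, we identify what survives of the link between pairing and force: a gap in the out-of-phase excitations implies the bound (20). We then determine the ground-state force at weak coupling, Eq. (21), with the thermodynamic limit taken first. This order of limits matters, because the Cooper instability prevents a direct appeal to perturbation theory.

We set $\hbar=k_B=1$. Each layer holds $N$ spin-polarized fermions of mass $m$ on a periodic square of side $L$ and area $A$, with $n=N/A$ and no tunneling. Two fermions with lateral distance $r$ and vertical offset $z$ have the static induced interaction $-u_z(r)$, where [3,4]

$$
u_z(r)=\frac{G}{2\pi}\frac{e^{-\kappa\sqrt{r^2+z^2}}}{\sqrt{r^2+z^2}}
=\frac{G}{2\pi^{3/2}}\int_0^\infty\frac{ds}{\sqrt s}\,e^{-s(r^2+z^2)-\kappa^2/4s}. \tag{1}
$$

Here $G=2g^2n_Bm_B$ and $\kappa=\sqrt2/\xi_B$, with $g$ the Bose-Fermi coupling and $n_B$, $m_B$, $\xi_B$ the density, mass and coherence length of the bosons. Sums over periodic images are understood.

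Let $K$ be the kinetic energy and $U=\sum_{i<j}u_{ij}$, with $u_{ij}=u_0$ within a layer and $u_{ij}=u_D$ between layers. The Hamiltonian is

$$
H=K-U=h\otimes1+1\otimes h-\frac1A\sum_{\mathbf q}v_q\,\rho_{1,\mathbf q}\rho_{2,-\mathbf q},
\qquad v_q=\frac{Ge^{-D\kappa_q}}{\kappa_q}, \tag{2}
$$

where $\kappa_q=\sqrt{q^2+\kappa^2}$, $\rho_{\nu,\mathbf q}=\sum_{j\in\nu}e^{-i\mathbf q\cdot\mathbf r_j}$, and $h$ is the interacting Hamiltonian of one layer. Averages are taken in the Gibbs state at temperature $T=1/\beta$. By $T=0$ we mean the limit $T\to0$ at fixed size.

With $S_{\mathbf q}=\langle\rho_{1,\mathbf q}\rho_{2,-\mathbf q}\rangle/A$, the free energy $\mathcal F$ gives the force

$$
F=-\frac{\partial\mathcal F}{\partial D}=-A\left[Gn^2e^{-\kappa D}+P(D)\right],
\qquad P=\frac1A\sum_{\mathbf q\ne0}\kappa_qv_qS_{\mathbf q}. \tag{3}
$$

The first term is the Hartree attraction [5], which does not depend on the state of the fermions. The emergent force of Ref. [4] is the mean-field approximation to $-AP$. We therefore study $P$, which is positive for attraction.

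For $\mathbf q\neq0$ and Matsubara frequencies $\omega\in2\pi T\mathbb Z$, the exact density responses are

$$
\chi_{\nu\nu'}(\mathbf q,\omega)=\frac1A\int_0^\beta d\tau\,\cos(\omega\tau)\,
\langle\rho_{\nu,\mathbf q}(\tau)\rho_{\nu',-\mathbf q}\rangle,
\qquad \chi_\pm=\chi_{11}\pm\chi_{12}. \tag{4}
$$

Inversion and layer exchange make the correlators symmetric under $\tau\to\beta-\tau$, and $S_{\mathbf q}=T\sum_\omega\chi_{12}$. Both $\chi_\pm$ are strictly positive, as their spectral representation below shows.

To compare $\chi_+$ with $\chi_-$, we assign to each pair $\pm\mathbf q\ne0$ the two single-layer operators $\sqrt{2/A}\sum_j\cos\mathbf q\cdot\mathbf r_j$ and $\sqrt{2/A}\sum_j\sin\mathbf q\cdot\mathbf r_j$, and label them $B_a$. Up to a constant, the interlayer term is $-\sum_av_aB_a\otimes B_a$. By translation invariance, the responses of $B_a$ are those in Eq. (4). The sum converges in operator norm at fixed size, so it suffices to treat finitely many modes.

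Divide $[0,\beta]$ into $M$ steps of length $\tau_0$. Let $\phi_{aj}$ be independent centered Gaussian variables of variance $v_a$, and define

$$
Y(\phi)=\operatorname{tr}\prod_{j=1}^M\Big[e^{-\tau_0h}\Big(1+\sqrt{\tau_0}\sum_a\phi_{aj}B_a\Big)\Big]. \tag{5}
$$

The trace runs over the antisymmetric wave functions of one layer. Since $h$ and $B_a$ are real operators, $Y$ is a real polynomial. The weight $Y^2$ of the two layers is thus nonnegative, as in the auxiliary-field treatment of the attractive Hubbard model [11].

Now fix one mode $a$ and one frequency $\omega$, and write $v=v_a$. Put $f_j=\sqrt{2/\beta}\cos(\omega j\tau_0)$, or $f_j=\beta^{-1/2}$ if $\omega=0$, so that $\tau_0\sum_jf_j^2=1$ for large $M$. Define

$$
\zeta=\sqrt{\tau_0}\sum_jf_j\phi_{aj},\qquad
\partial=\sqrt{\tau_0}\sum_jf_j\frac{\partial}{\partial\phi_{aj}},\qquad \partial\zeta=1 .
$$

In the Gaussian average $\mathbb E[Y^2]$, each time step contributes $e^{-\tau_0h}\otimes e^{-\tau_0h}$ times $1+\tau_0\sum_bv_bB_b\otimes B_b$. Each derivative $\partial$ inserts $\tau_0f_jB_a$ in one layer, summed over the steps. Hence, as $M\to\infty$,

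$$
\mathbb E[Y^2]\to Z,\qquad \mathbb E[(\partial Y)^2]\to Z\chi_{12},\qquad \mathbb E[Y\partial^2Y]\to Z\chi_{11}, \tag{6}
$$

where $Z$ is the partition function without the constant Hartree term. Indeed, the left sides are Riemann sums for the Dyson series of the right sides. These series are dominated by Hölder's inequality, because the $B_a$ are bounded and $e^{-\beta h}$ has finite trace.

Gaussian integration by parts reads $\mathbb E[\zeta\Phi]=v\,\mathbb E[\partial\Phi]$ for any polynomial $\Phi$. Taking $\Phi=Y\partial Y$ and $\Phi=\zeta Y^2$ gives

$$
\mathbb E[\zeta Y\partial Y]\to Zv\chi_+,\qquad \mathbb E[\zeta^2Y^2]\to Z\,(v+2v^2\chi_+). \tag{7}
$$

The Cauchy-Schwarz inequality for $\zeta Y$ and $\partial Y$ now yields $v^2\chi_+^2\le(v+2v^2\chi_+)\chi_{12}$. Since $\chi_-=\chi_+-2\chi_{12}$, we obtain two equivalent forms of our central inequality,

$$
\boxed{\;\chi_{12}\ge\frac{v_q\chi_+^2}{1+2v_q\chi_+},\qquad
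\frac1{\chi_-(\mathbf q,\omega)}-\frac1{\chi_+(\mathbf q,\omega)}\ge2v_q.\;} \tag{8}
$$

It holds for every $\mathbf q\ne0$, frequency, coupling and system size. Dropping $1/\chi_+$ leaves $\chi_-\le1/(2v_q)$, which is the Kubo-Kishi bound in this setting. That weaker bound gives no lower limit on $\chi_{12}$. The factor 2 is optimal, because $\chi_{12}=v_q\chi^2$ to first order in the interlayer interaction, with $\chi$ the response of an isolated layer.

A third form of Eq. (8) is $\chi_{12}\ge v_q\chi_+\chi_-$. It shows that every $S_{\mathbf q}$ is positive and that

$$
P\ \ge\ \frac TA\sum_{\mathbf q\ne0}\sum_\omega\kappa_qv_q^2\,\chi_+\chi_-\ >\ 0. \tag{9}
$$

At $T=0$, Fatou's lemma gives the same bound with $T\sum_\omega$ replaced by $\int d\omega/2\pi$. In the RPA, $\chi_\pm=\chi/(1\mp v_q\chi)$, and the sum in Eq. (9) is the $D$ derivative of the Lifshitz free energy per area, $(T/2A)\sum\ln(1-v_q^2\chi^2)$. The Lifshitz expression, evaluated with the exact responses, therefore never overestimates the attraction.

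Positivity of $S_{\mathbf q}$ also fixes the shape of the force curve. With $H'=\partial_DH-\langle\partial_DH\rangle$,

$$
-\frac{\partial P}{\partial D}
=\frac1A\sum_{\mathbf q\ne0}\kappa_q^2v_qS_{\mathbf q}+\frac1A\int_0^\beta\! d\tau\,\langle H'(\tau)H'\rangle
\ \ge\ \frac1A\sum_{\mathbf q\ne0}\kappa_q^2v_qS_{\mathbf q}. \tag{10}
$$

The last sum is at least $\kappa P$, so

$$
0<P(D_2)\le e^{-\kappa(D_2-D_1)}P(D_1)\qquad(D_2>D_1). \tag{11}
$$

This is the counterpart, for the present model, of the monotonicity in Ref. [8]. Equation (11) and the integrated form of Eq. (10) pass to $T=0$.

In the following, we show that $P$ stays positive as $L\to\infty$. Let $X=(\rho_{1,\mathbf q}\pm\rho_{2,\mathbf q})/\sqrt{2A}$. For eigenstates with Gibbs weights $\pi_j$ and energy differences $E_{kj}=E_k-E_j$, set

$$
w_{kj}=(\pi_j-\pi_k)E_{kj}|X_{kj}|^2\ge0 .
$$

Then $\chi_\pm=\sum w_{kj}/(\omega^2+E_{kj}^2)$, apart from a nonnegative contribution of degenerate levels at $\omega=0$. The $f$-sum rule gives $\sum w_{kj}=nq^2/m$. By Jensen's inequality,

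$$
\chi_\pm\ge\frac{nq^2/m}{\omega^2+\bar\omega_\pm^2},\qquad
\bar\omega_\pm^2(\mathbf q)=\frac{\sum w_{kj}E_{kj}^2}{\sum w_{kj}}. \tag{12}
$$

The numerator of $\bar\omega_\pm^2$ equals $\langle[J^\dagger,[H,J]]\rangle$ with $J=[H,X]$. Evaluating it gives the third-moment sum rule [12,13],

$$
\bar\omega_\pm^2=\frac{q^4}{4m^2}+\frac{3tq^2}{m}
-\frac1{mN}\sum_{i<j}\big\langle(1-\sigma_{ij}\cos qx_{ij})\,\partial_x^2u_{ij}\big\rangle. \tag{13}
$$

Here $x$ is the coordinate along $\mathbf q$ and $t=\langle K\rangle/2N$. The sign is $\sigma_{ij}=1$ within a layer and $\sigma_{ij}=\pm1$ between layers. We used the fourfold symmetry of the square to write $\langle p_x^2\rangle=mt$. To handle the singularity of $u_0$, replace it by $u_z$ and let $z\to0$ at fixed size. The upper bounds on $\bar\omega_\pm$ derived below survive this limit by Fatou's lemma.

For a Gaussian potential, the inequalities $1-\cos qx\le q^2x^2/2$ and $y(1-y)\le1/4$ give

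$$
-(1-\cos qx)\,\partial_x^2e^{-sr^2}=(1-\cos qx)\,2s(1-2sx^2)\,e^{-sr^2}\le\frac{q^2}8e^{-sr^2}.
$$

By Eq. (1), the same estimate holds for $u_z$. With $\bar u=\langle U\rangle/2N$, we find

$$
\bar\omega_+^2\le\Omega_q^2\equiv c^2q^2+\frac{q^4}{4m^2}
\qquad\text{whenever}\qquad mc^2\ge3t+\frac{\bar u}4. \tag{14}
$$

We need a velocity $c$ that is independent of the system size. This requires an argument, since a purely attractive gas can collapse. We claim that

$$
\lambda\equiv\frac{mG}{2\pi\kappa}\left(1+e^{-\kappa D}\right)<1
\quad\Longrightarrow\quad U\le\theta K+C\mathcal N, \tag{15}
$$

with $\theta<1$ and $C$ independent of the total particle number $\mathcal N$ and of large $L$.

The proof uses local exclusion [14]. Let $e(k)/m\ell^2$ be the sum of the $k$ lowest Neumann levels of a square of side $\ell$. Let $N_\nu(\mathbf y)$ count the fermions of layer $\nu$ in such a square centered at $\mathbf y$. Averaging the kinetic energy inside the square over its position gives

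$$
K\ge\frac1{m\ell^4}\sum_\nu\int d^2y\;e\big(N_\nu(\mathbf y)\big). \tag{16}
$$

We have $e(k)>0$ for $k\ge2$ and $e(k)/k^2\to\pi$. Thus $e(k)\ge e_0k(k-1)$ for some $e_0>0$, and $e(k)\ge(1-\eta)\pi k^2-C_\eta k$ for every $\eta>0$.

The first estimate, with $\ell=2r_0$, bounds the number of same-layer pairs closer than $r_0$ by $8mr_0^2K/e_0$. The singular part $(u_0-u_*)_+$ of the potential is a superposition of indicator functions of small disks. Its contribution to $U$ is therefore at most $(8m/\pi e_0)K\int(u_0-u_*)_+$, which is less than $\eta K$ for a large constant $u_*$.

The remaining potentials, $\min(u_0,u_*)$ and $u_D$, have bounded logarithmic gradients. Smearing each particle over a sufficiently small square changes them by a factor of at most $1+\eta$. Their integrals are at most $G/\kappa$ and $Ge^{-\kappa D}/\kappa$. By Young's inequality they contribute at most

$$
(1+\eta)\frac{\pi\lambda}{m\ell^4}\sum_\nu\int d^2y\,N_\nu(\mathbf y)^2 .
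$$

The second estimate on $e(k)$ then proves Eq. (15), with $\theta=\eta+\lambda(1+\eta)/(1-\eta)$ and $\eta$ small.

The threshold is sharp. For $\lambda>1$, fill the lowest levels of a fixed square of side $\ell\gg D,\kappa^{-1}$ in both layers. At large $N$ the kinetic and Hartree energies sum to $2\pi(1-\lambda)N^2/m\ell^2$, up to a small relative boundary correction, and exchange is $o(N^2)$. The energy per particle is then unbounded below.

For $\lambda<1$, the Gibbs variational principle and Eq. (15) give

$$
\mathcal F[K]\ge\mathcal F[H]\ge\tfrac{1-\theta}2\langle K\rangle+\mathcal F\big[\tfrac{1-\theta}2K\big]-2CN .
$$

Both ideal-gas free energies are $O(N)$, so $t$ and $\bar u$ are bounded. Since $U$ decreases with $D$, the same $c$ also serves for all larger separations.

The first form of Eq. (8) has a right side that increases with $\chi_+$. We insert Eqs. (12) and (14) and use $T\sum_\omega(\omega^2+\Omega^2)^{-1}=\coth(\Omega/2T)/2\Omega$. With $\tilde\Omega_q^2=\Omega_q^2+2nq^2v_q/m$, the result for every $\lambda<1$ and $T\ge0$ is

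$$
\boxed{\;\liminf_{L\to\infty}P\ \ge\ P_{\rm low}\equiv\frac{Gn}{8\pi m}\int_0^\infty\!dq\,q^3e^{-D\kappa_q}
\left[\frac{\coth(\Omega_q/2T)}{\Omega_q}-\frac{\coth(\tilde\Omega_q/2T)}{\tilde\Omega_q}\right]>0.\;} \tag{17}
$$

At large $D$ the integral is dominated by $q\sim\sqrt{\kappa/D}$. Expanding in $v_q$ and using $\kappa_q\simeq\kappa+q^2/2\kappa$, we obtain

$$
P_{\rm low}\simeq\frac{G^2n^2\kappa^2}{32\sqrt\pi\,m^2c^3}\frac{e^{-2\kappa D}}{(\kappa D)^{3/2}}\quad(T=0),
\qquad
P_{\rm low}\simeq\frac{TG^2n^2}{4\pi m^2c^4}\frac{e^{-2\kappa D}}{D}\quad(T>0). \tag{18}
$$

Nothing was assumed about the phase of the layers. The vanishing of the force for $D>D_c$ is therefore an artifact of the mean-field approximation.

Next, we turn to the role of interlayer pairing. Define

$$
\omega_g(D)=\liminf_{L\to\infty}\ \bar\omega_-\big|_{q=2\pi/L},
$$

the root-mean-square frequency of the long-wavelength out-of-phase density spectrum. At $T=0$ it is at least as large as any gap in that spectrum. Such a gap is expected in the $s$-wave phase, where opposite motion of the layers must excite or break a pair. The relation between this frequency and interlayer correlations is known for Coulomb bilayers [13]. Here we use it to bound the force.

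Subtracting the two cases of Eq. (13) gives

$$
\bar\omega_-^2-\bar\omega_+^2=\frac2{mN}\sum_{\mathbf p}(p_x-q)^2\,v_{|\mathbf p-\mathbf q|}\,S_{\mathbf p},
$$

where $\mathbf p=0$ is included. Every $S_{\mathbf p}$ is positive, $v_{|\mathbf p-\mathbf q|}\le e^{q(D+1/\kappa)}v_p$, and $\sum_{\mathbf p}v_pS_{\mathbf p}\le2N\bar u$. The symmetry of the square then yields

$$
\bar\omega_-^2\le\Omega_q^2+e^{q(D+1/\kappa)}\Big[\frac1{mN}\sum_{\mathbf p}p^2v_pS_{\mathbf p}+\frac{4\bar uq^2}m\Big]. \tag{19}
$$

For $\lambda<1$ this implies $\liminf A^{-1}\sum_{\mathbf p}p^2v_pS_{\mathbf p}\ge mn\omega_g^2$. Integrating Eq. (10), with $\kappa_p^2\ge p^2$ and Fatou's lemma, we find

$$
\boxed{\;\liminf_{L\to\infty}P(D)\ \ge\ mn\int_D^\infty\omega_g(D')^2\,dD'.\;} \tag{20}
$$

This is an exact version of the pairing force of Ref. [4]. If the ground state has an out-of-phase gap $\Delta(D')$ for $D'<D_c$, the attraction per area is at least $mn\int_D^{D_c}\Delta^2\,dD'$. Thus a gap implies a force, while Eq. (17) shows that the force is present with or without a gap.

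We now determine the force at $T=0$ and weak coupling. Fix $k_F$ and $\kappa$, and let $N$ be the number of momenta with $k\le k_F$. We shall prove that, uniformly for $D$ in any compact subset of $(0,\infty)$,

$$
\boxed{\;\lim_{G\to0}\ \limsup_{L\to\infty}\left|\frac{P}{P_2}-1\right|=0,\qquad
P_2=G^2\!\int\!\frac{d^2q\,d\omega}{(2\pi)^3}\,\frac{e^{-2D\kappa_q}}{\kappa_q}\,\chi_0(q,\omega)^2,\;} \tag{21}
$$

where $\chi_0$ is the Lindhard function of one ideal layer at imaginary frequency. The integral is finite because $\chi_0\le\min(m/2\pi,\,nq^2/m\omega^2)$. We use particle-hole estimates, an approach applied to correlation energies in the mean-field scaling regime in Ref. [15].

Set $m=k_F=1$ and $\epsilon_k=(k^2-1)/2$. Let $\langle\cdot\rangle_0$ be the average in the Fermi sea, and let $C$ denote constants independent of $G$ and $L$. Define

$$
\gamma=\frac{\langle K\rangle-\langle K\rangle_0}{A}+\frac1L .
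$$

At fixed $N$, the operator $K-\langle K\rangle_0$ is the sum of $|\epsilon_k|$ over all particles and holes. Since $U$ is linear in $G$, Eq. (15) implies $U\le CG(K+\mathcal N)$. The variational principle then gives $\gamma\le CG+1/L$, so $\gamma$ is small.

Write the fermion field as $\psi_\nu=a_\nu+b_\nu^\dagger$, where $a_\nu(\mathbf r)$ and $b_\nu(\mathbf r)$ annihilate particles and holes. Let $d$ stand for any of these annihilation fields, and split it into shells $d_j$. The shell $j=0$ contains $\epsilon_k>1/2$, and the shell $j\ge1$ contains $2^{-j-1}<|\epsilon_k|\le2^{-j}$. We stop at the first $j$ with $2^{-j}\le\gamma$ and put all remaining momenta in that shell.

For $j\ge1$ the squared operator norm of $d_j$ is its number of modes per area, at most $C2^{-j}$. In the state norm $\|O\|_*=\langle O^\dagger O\rangle^{1/2}$, translation invariance and the definition of $\gamma$ give $\|d_j\|_*^2\le C2^j\gamma$ for every shell.

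Only $d_0$ is unbounded. On the Fock space of its modes, $K+\mathcal N$ is at most four times the excitation energy. Applying $U\le CG(K+\mathcal N)$ on that space gives

$$
\int d^2r\,\frac{u(r)}G\,\|d_0(\mathbf r)d_0(0)\|_*^2\le C\gamma ,
$$

with $u=u_0$ or $u_D$ according to the layers of the two fields.

In a product of shell fields, we anticommute the lowest index to the right and bound the other factors in operator norm. For $j_1\ge\dots\ge j_l$,

$$
\|d_{j_1}\cdots d_{j_l}\|_*\le C\,2^{-(j_1+\dots+j_{l-1}-j_l)/2}\,\gamma^{1/2}. \tag{22}
$$

The products we need contain at most two factors $d_0$, one at each end of a potential. When there are two, Eq. (22) holds as a root mean square with weight $u/G$, by the preceding estimate. Summing over shells, and using the better of the two available bounds for a single field, we get

$$
\|d\|_*\le C\gamma^{1/4},\qquad\|dd\|_*\le C\gamma^{1/2}\ln\frac1\gamma,\qquad\|ddd\|_*,\ \|dddd\|_*\le C\gamma^{1/2}. \tag{23}
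$$

Consider a quartic monomial that is normal ordered with respect to the Fermi sea, integrated with weight $u/G$. By Cauchy-Schwarz, its average is $O(\gamma^{1/2})$ if it has four annihilators or four creators. Otherwise it is $O(\gamma^{3/4})$.

We first apply this to $U$. Its normal-ordered quadratic part is the Hartree-Fock self-energy. Up to $O(G/L)$, that self-energy is a radial function with Lipschitz constant $O(G)$. Its value at $k_F$ drops out at fixed $N$, so it contributes $O(GA\gamma)$. Hence $|\langle U\rangle-\langle U\rangle_0|\le CGA\gamma^{1/2}$. The inequality $\langle H\rangle\le\langle H\rangle_0$ now gives $\gamma\le CG\gamma^{1/2}+1/L$, and therefore $\gamma\le CG^2$ for $L\ge G^{-2}$.

We then apply it to the force. The quantity $AP$ is the average of the two normal-ordered layer densities, coupled by the kernel $-\partial_Du_D$. This kernel lies between $0$ and $(\kappa+1/D)u_D$, so

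$$
P=\frac{2G}A\operatorname{Re}\langle Q\rangle+O(G^{5/2}),\qquad
Q=\frac1A{\sum}'e^{-D\kappa_q}\,\hat c^\dagger_{\mathbf k,1}\hat c_{\mathbf k+\mathbf q,1}\,\hat c^\dagger_{\mathbf k',2}\hat c_{\mathbf k'-\mathbf q,2}. \tag{24}
$$

Here $\hat c_{\mathbf k,\nu}$ annihilates a fermion in layer $\nu$. The primed sum has $\mathbf k,\mathbf k'$ inside the Fermi sea and $\mathbf k+\mathbf q,\mathbf k'-\mathbf q$ outside it.

For each of these four momenta, insert a smooth cutoff that is 0 for $|\epsilon|\le\delta/2$ and 1 for $|\epsilon|\ge\delta$. Call their product $\Theta_\delta$ and the resulting operator $Q_\delta$. Every term of $Q-Q_\delta$ has a field within $\delta$ of the Fermi surface. For $\gamma\ll\delta$, it is controlled by a tail of the convergent four-field sum of Eq. (22). Thus $|\langle Q-Q_\delta\rangle|\le\eta_\delta GA$, with $\eta_\delta\to0$ as $\delta\to0$.

Let $\mathcal E=\epsilon_{\mathbf k+\mathbf q}-\epsilon_{\mathbf k}+\epsilon_{\mathbf k'-\mathbf q}-\epsilon_{\mathbf k'}$, and let $R$ be $Q_\delta$ with each term divided by $\mathcal E$. Then $[K,R]=-Q_\delta$. Stationarity of the exact state, $\langle[H,R]\rangle=0$, gives

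$$
\langle Q_\delta\rangle=\langle[R,U]\rangle. \tag{25}
$$

At fixed $\delta$, the kernel of $R$ is smooth and rapidly decreasing in $\mathbf k,\mathbf k',\mathbf q$. Extract from it a factor $(1+p^2)^{-2}$ for each of the four momenta. This writes $R$ as an integral of four bounded, smeared fields, with a kernel integrable in the relative positions uniformly in $L$. The anticommutators of the smeared fields with $\psi$ and $\psi^\dagger$ are bounded and integrable. Every term of $[R,U]$ contains such an anticommutator, so its total weight is at most $C_\delta GA$, with the potential $u$ as a factor.

Now normal order $[R,U]$ with respect to the Fermi sea. All contractions are bounded, because the unsmeared fields keep $\psi^\dagger$ to the left of $\psi$. The fully contracted terms give $\langle[R,U]\rangle_0$. Every other term has the form $O_1^\dagger O_2$, where $O_1$ and $O_2$ are products of annihilators, not both empty.

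Each such product contains at most two unbounded fields, located at the ends of $u$. We move these to the right, or any one field if there are none, and use Eq. (23). A nonempty product then has state norm $O(\gamma^{1/4})$, in the weighted sense above. Consequently $\langle[R,U]\rangle=\langle[R,U]\rangle_0+O(C_\delta G^{3/2}A)$.

Since $R$ annihilates the Fermi sea,

$$
\langle[R,U]\rangle_0=\langle RU\rangle_0=\frac1{A^2}{\sum}'\frac{e^{-D\kappa_q}v_q\Theta_\delta}{\mathcal E}.
$$

Combining this with Eqs. (24) and (25), we arrive at

$$
P=\frac2{A^3}{\sum}'\frac{\kappa_qv_q^2\,\Theta_\delta}{\mathcal E}+O(\eta_\delta G^2)+O(C_\delta G^{5/2}). \tag{26}
$$

We divide by $G^2$ and let $L\to\infty$, then $G\to0$, then $\delta\to0$. The function $\chi_0$ is the integral of $2E/(E^2+\omega^2)$ over particle-hole pairs of energy $E$, and

$$
\int\frac{d\omega}{2\pi}\,\frac{2E}{E^2+\omega^2}\,\frac{2E'}{E'^2+\omega^2}=\frac2{E+E'} .
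$$

The main term of Eq. (26) therefore becomes $P_2$, which proves Eq. (21).

The function $P_2$ is analytic in $D$ and proportional to $g^4$. The mean-field force is quadratic in the BCS gap, which is exponentially small in $1/g^2$ [2]. It is thus an exponentially small fraction of the exact force. Moreover, by uniformity, any jump of $P$ at a transition in the given range of $D$ is a vanishing fraction of $P$ as $g\to0$.

Equation (21) also tests the general bound. At long wavelengths $\chi_0=(m/2\pi)\big(1-|\omega|/\sqrt{\omega^2+v_F^2q^2}\big)$, with $v_F=k_F/m$. At large $D$ this gives

$$
P_2\simeq\frac{(4-\pi)\,G^2mk_F\kappa^2}{64\pi^{7/2}}\,\frac{e^{-2\kappa D}}{(\kappa D)^{3/2}}. \tag{27}
$$

As $G\to0$ we may take $c^2\to3v_F^2/4$. Equation (18) then has the same exponential and the same power of $D$. Its amplitude is the fraction $\pi/[3\sqrt3(4-\pi)]\approx0.70$ of the exact one.

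Finally, we comment on the scope of these results. The proof of Eq. (8) uses only that the two components have the same real Hamiltonian and that $v_q\ge0$. It therefore also relates the spin and charge responses of the balanced attractive Hubbard model. Our results for the force concern equal populations and the static interaction of Refs. [3,4]. Retardation is omitted and may change the large-distance tail in a real mixture. We have not proved the existence or the order of the $s$-$p$ transition. At fixed finite coupling, Eqs. (11) and (18) place the exponential decay rate of $P$ between $\kappa$ and $2\kappa$ without determining it.

In summary, the emergent force in this bilayer Bose-Fermi model is attractive, strictly decreasing and nonzero at every separation. It is bounded below by the Lifshitz expression built from the exact responses, and by the integrated square of the out-of-phase gap. At zero temperature and weak coupling it is given asymptotically by Eq. (21). A mechanical search for interlayer pairing should therefore look for a feature on top of this background, since the force does not start from zero at $D_c$.

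---

[1] T. Hakioğlu, E. Özgün, and M. Günay, Appl. Phys. Lett. **104**, 162105 (2014).

[2] Y. Nishida, Phys. Rev. A **82**, 011605(R) (2010).

[3] J. M. Midtgaard, Z. Wu, and G. M. Bruun, Phys. Rev. A **96**, 033605 (2017).

[4] M. Günay, *An emergent force in a bilayer superfluid Bose-Fermi mixture*, arXiv:1912.04598.

[5] D. Suchet, Z. Wu, F. Chevy, and G. M. Bruun, Phys. Rev. A **95**, 043643 (2017).

[6] E. M. Lifshitz, Sov. Phys. JETP **2**, 73 (1956); B. E. Sernelius and P. Björk, Phys. Rev. B **57**, 6592 (1998); D. Zverevich, A. F. Morpurgo, and A. Levchenko, arXiv:2607.27406.

[7] O. Kenneth and I. Klich, Phys. Rev. Lett. **97**, 160401 (2006).

[8] C. P. Bachas, J. Phys. A **40**, 9089 (2007).

[9] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[10] K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990).

[11] J. E. Hirsch, Phys. Rev. B **28**, 4059 (1983).

[12] R. D. Puff, Phys. Rev. **137**, A406 (1965).

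[13] G. Kalman, V. Valtchinov, and K. I. Golden, Phys. Rev. Lett. **82**, 3124 (1999); S. De Palo, P. E. Trevisanutto, G. Senatore, and G. Vignale, arXiv:2107.12063.

[14] F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967); D. Lundholm and J. P. Solovej, Phys. Rev. A **88**, 062106 (2013).

[15] C. Hainzl, M. Porta, and F. Rexze, Commun. Math. Phys. **374**, 485 (2020).
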